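\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Cyclic Orders and Recursive Separators\\
for the Limited Permutation Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The radius-one limited permutation channel may swap any collection of disjoint
adjacent pairs in a $q$-ary word. We study the zero-error capacity
$C_0^{(q)}$ of this channel and the corresponding detection problem. For
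correction, we prove that the loss factor $q^{1-C_0^{(q)}}$ converges as
$q\to\infty$ and is at most $1.74$ for every $q$. The best previous bound was
$1.82560995$, and it held only asymptotically. Our codes split a permutation
recursively at its largest symbol. A second construction sorts consecutive
triples around a circle in alternating directions. It gives
$C_0^{(4)}>0.6909$ and $C_0^{(5)}>0.7101$, where the best known rates were
$0.6731$ and $0.6769$. For detection, we solve the problem completely: a
largest detecting code of length $n$ has exactly
$q^{\,n\bmod2}\binom{q+1}{2}^{\lfloor n/2\rfloor}$ words, for all $q$ and $n$.
Every proof can be checked by hand. Whether the limiting correction loss factor
equals the golden ratio remains open.
\end{abstract}

\section{Introduction}

In the $\ell_\infty$-limited permutation channel of Langberg, Schwartz, and
Yaakobi~\cite{LSY}, the symbols of a word arrive reordered, but none arrives
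more than $r$ places from where it was sent. We consider $r=1$, where an error
is a set of disjoint adjacent transpositions. There is no limit on their
number. A correcting code must identify the transmitted word after any such
error. A detecting code need only reveal that the word has changed.

The known correcting codes for small alphabets are mostly concatenations of
blocks from a finite list. This method goes back to~\cite{LSY} and to Chee et
al.~\cite{Chee}. Ben Shimon and Zabokritskiy developed finite tests for the
validity of such lists~\cite{BZ1,BZ2}, and obtained base-$q$ rates of
$0.653618$, $0.677747$, and $0.669492$ for $q=2,3,5$. Kova\v{c}evi\'c, Kiah,
and Goyal~\cite{KKG} later reached $1.346292$ bits per symbol for $q=4$ and
$1.571783$ for $q=5$. In base $q$ these rates are about $0.6731$ and $0.6769$.

For large alphabets, the quantity of interest is the loss factor
$q^{1-C_0^{(q)}}$, where $C_0^{(q)}$ is the zero-error capacity. Alternating
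between two halves of the alphabet gives a factor tending to~$2$~\cite{Chee}.
The strongest bounds so far are those of~\cite{BZ2}:
\begin{equation}\label{eq:old}
 \varphi\le\liminf_{q\to\infty}q^{1-C_0^{(q)}}
 \le\limsup_{q\to\infty}q^{1-C_0^{(q)}}\le1.82560995,
 \qquad \varphi=\frac{1+\sqrt5}{2}.
\end{equation}
The upper estimate rests on a list of $265$ ternary blocks, computer-verified
permutation codes, and a matrix of order $1013$. That paper asks whether the
loss factor converges, and asks for the gap in~\eqref{eq:old} to be closed.

For detection, grouping the coordinates in pairs bounds the rate by
$\frac12\log_q\binom{q+1}{2}$~\cite{BZ1}. This bound was matched to first order
as $q\to\infty$ in~\cite{BZ2}, where the detecting capacity is listed as open
for every fixed $q$. The analogous problem for words without repeated symbols
was solved by Bereg, Haghpanah, Malouf, and Sudborough~\cite{BHMS}.

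\subsection*{Our contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{Fixed-alphabet correcting codes.}
We define one family of correcting codes for all $q$ by sorting triples in a
cyclic order. It gives $C_0^{(4)}>0.6909$ and $C_0^{(5)}>0.7101$
(Corollary~\ref{cor:rates}).

\item \textbf{A smaller large-alphabet loss.}
We prove that
\[
 C_0^{(q)}\ge1-\log_q1.74\qquad\text{for every }q\ge2,
\]
with no error term (Theorem~\ref{thm:main}). This removes about $41\%$ of the
interval in~\eqref{eq:old}.

\item \textbf{Convergence of the loss.}
The factor $q^{1-C_0^{(q)}}$ tends to a limit $\gamma$, which we identify as the
exponential loss of optimal permutation codes (Theorem~\ref{thm:main}). This
answers the convergence question of~\cite{BZ2}.

\item \textbf{Optimal detecting codes.}
The pairing bound is attained for every alphabet and every length
(Theorem~\ref{thm:detect}). This settles the fixed-alphabet detection problem
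of~\cite{BZ2}.
\end{enumerate}

We do not determine $\gamma$, and we do not raise its lower bound $\varphi$.
Our correcting codes also fall short of the known rates for $q=2$ and $q=3$.

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:fixed} treats fixed
alphabets, Section~\ref{sec:large} treats large alphabets, and
Section~\ref{sec:detect} treats detection. These three sections can be read
independently. Section~\ref{sec:open} collects the remaining questions.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{BZ2}, and then record a normal form for
collisions that is used throughout.

\subsection{Channel model and coding notions}

Let $q\ge2$, and identify the alphabet with $\Z_q$. \emph{Site} $i$ of a word
is the pair of positions $(i,i+1)$. A \emph{swap set} $S$ is a set of sites, no
two of them consecutive, and $\sigma_S$ is the involution that exchanges the
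symbols at each site of $S$. The \emph{ball} $\B(x)$ consists of all words
$\sigma_Sx$. Distinct words are \emph{confusable} if their balls meet. A code is
\emph{correcting} if it has no confusable pair, and \emph{detecting} if no
codeword lies in the ball of another.

Write $A_q(n)$ and $D_q(n)$ for the largest sizes of correcting and detecting
codes in $\Z_q^n$, and put
\[
 C_0^{(q)}=\limsup_{n\to\infty}\frac1n\log_qA_q(n),\qquad
 R_{\mathrm{det},q}=\limsup_{n\to\infty}\frac1n\log_qD_q(n).
\]
We regard elements of $S_n$ as words over $\{1,\ldots,n\}$. Let $\delta_n$ be
the largest \emph{density} $|\cC|/n!$ of a correcting code $\cC\subseteq S_n$,
and define $\gamma$ by
\[
 \gamma^{-1}=\limsup_{n\to\infty}\delta_n^{1/n}.
\]
The \emph{pattern} of a word with distinct real entries is the permutation with
the same relative order.

\subsection{Effective swaps}

A swap set $S$ is \emph{effective} for $x$ if $x_i\ne x_{i+1}$ for all $i\in S$.
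It is then also effective for $\sigma_Sx$. The following facts are standard;
see, for example,~\cite{KKG}.

\begin{lemma}[Reduced witness]\label{lem:reduced}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each word of $\B(x)$ equals $\sigma_Sx$ for exactly one effective $S$.
\item If $x$ and $x'$ are confusable, then $x=\sigma_Sy$ and $x'=\sigma_Ty$ for
some word $y$ and some disjoint swap sets $S,T$ that are effective for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sites holding two equal symbols can be dropped, which gives existence in~(a).
Suppose two effective sets differ, and let $i$ be the least site lying in just
one of them. Neither set contains $i-1$. So one output has $x_{i+1}$ in
position $i$ and the other has $x_i\ne x_{i+1}$. This gives uniqueness.

For~(b), choose a common output $y$ and effective sets $S,T$ with
$x=\sigma_Sy$ and $x'=\sigma_Ty$. Replace $y$ by $\sigma_{S\cap T}y$ and remove
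$S\cap T$ from both sets.
\end{proof}

We call $(y,S,T)$ in~(b) a \emph{reduced witness}.

\section{Fixed-alphabet correcting codes}\label{sec:fixed}

Sorting each block of three symbols protects it from internal swaps. The
difficulty lies in swaps between blocks. We handle them by letting the last
symbol of each block determine how the next block is sorted. An ambiguity at
one boundary then forces an ambiguity at the next boundary, and this cannot
continue past the end of the word.

\subsection{The circular code}

For $z\in\Z_q$ and $\varepsilon=\pm1$, the \emph{order $(z,\varepsilon)$} on
$\Z_q$ is
\[
 z<z+\varepsilon<z+2\varepsilon<\cdots<z+(q-1)\varepsilon .
\]
In this section words have the form $x=x_0x_1\cdots x_{3m}$. For $1\le j\le m$,
\emph{block $j$} is $(x_{3j-2},x_{3j-1},x_{3j})$, and \emph{its order} is
$(x_{3j-3},(-1)^j)$. The sites $0,3,\ldots,3m-3$ are the \emph{boundaries}.

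\begin{definition}[Circular code]
The code $\cZ_m\subseteq\Z_q^{3m+1}$ consists of the words satisfying the
following conditions.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item Every block is nondecreasing in its order.
\item If a block has the form $(a,c,c)$ and is followed by the symbol $d$, then
$a\le d<c$ fails in the order of that block.
\end{enumerate}
\end{definition}

\begin{theorem}[Circular construction]\label{thm:circle}
The code $\cZ_m$ is correcting for all $q\ge2$ and $m\ge0$.
\end{theorem}

\begin{proof}
Suppose $x,x'\in\cZ_m$ are confusable, with reduced witness $(y,S,T)$. A
boundary is \emph{used} if it lies in $S\cup T$. Given a used boundary $3j$,
let $u$ be the codeword whose swap set $U$ contains $3j$. Let $v$ be the other
codeword and $V$ its swap set, so $3j\notin V$. Put
\[
 c=u_{3j}=y_{3j+1},\qquad d=u_{3j+1}=y_{3j},\qquad r=v_{3j}.
\]
Effectiveness gives $c\ne d$. Call the boundary \emph{critical} if
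\[
 c<r\le d\quad\text{in the order of block $j+1$ of $u$.}
\]
That order starts at $c$, so the boundary is critical whenever $r=d$. We show
that a critical boundary exists, and that each critical boundary is followed by
another. This is impossible in a finite word.

\medskip\noindent\emph{The first used boundary is critical.}
If site $0$ is unused, then $x_0=x'_0$. If no used boundary touches a block,
then that block has the same multiset in $x$ and $x'$. By (Z1) and induction,
the words agree on all blocks before the first one touched by a used boundary.
Since $x\ne x'$, a used boundary exists. Let $3j$ be the first.

If $j=0$, or if $3j-1\notin V$, then $r=y_{3j}=d$. Assume that $j\ge1$ and
$3j-1\in V$. Block $j$ has the same order in both words, and we compare symbols
in this order. Write $(y_{3j-2},y_{3j-1},y_{3j})=(s,t,d)$. Block $j$ of $v$ is
$(s,d,t)$, so $r=t$ and $s\le d<t$, with strictness by effectiveness. Block $j$
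of $u$ is sorted, consists of $s,t,c$, and ends in $c$. Hence it is $(s,t,c)$.
Condition (Z2) for $u$ excludes $t=c$, so $d<r<c$. The next order of $u$ starts
at $c$ and runs in the opposite direction. It therefore meets $r$ before $d$,
as required.

\medskip\noindent\emph{A critical boundary is followed by another.}
Let $3j$ be critical. After translating and possibly reflecting $\Z_q$, we may
assume that block $j+1$ of $u$ has order $(0,+1)$. We now compare symbols as
integers in $\{0,\ldots,q-1\}$. Thus $c=0$ and $0<r\le d$, and block $j+1$ of
$v$ is sorted according to the list
\begin{equation}\label{eq:vorder}
 r,\ r+1,\ \ldots,\ q-1,\ 0,\ 1,\ \ldots,\ r-1.
\end{equation}
Write $(y_{3j+1},y_{3j+2},y_{3j+3})=(0,s,t)$. Block $j+1$ of $u$ starts with
$d$ and contains $s$, so $s\ge d\ge r$. Hence $s$ comes strictly before $0$
in~\eqref{eq:vorder}. If $3j+1\notin V$, the block of $v$ would start with $0$
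and contain $s$, contrary to (Z1). So $3j+1\in V$, and the block of $v$ is
$(s,0,g)$ with $0\le g<r$. Moreover, $g=t$ unless $3j+3\in V$. There are three
cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Site $3j+3$ is unused or does not exist.} Then $t$ belongs to the
block of $u$, so $t\ge d\ge r$. This contradicts $t=g<r$.
\item \emph{Site $3j+3$ lies in $U$.} Then $v_{3j+3}=t=u_{3j+4}$, so this
boundary is critical.
\item \emph{Site $3j+3$ lies in $V$.} The two words exchange roles. The
parameters of the new boundary are $c'=g$, $d'=t$, and $r'=u_{3j+3}$. The
symbol $t$ belongs to the sorted block of $u$, which starts with $d$ and ends
with $r'$. Hence $c'<d'\le r'$ as integers. The order of block $j+2$ of $v$
lists the symbols as
\[
 c',\ c'-1,\ \ldots,\ 0,\ q-1,\ \ldots,\ c'+1 .
\]
Here $r'$ comes after $c'$ and no later than $d'$, so the new boundary is
critical.\qedhere
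\end{enumerate}
\end{proof}

\subsection{Counting codewords}

Condition (Z2) links only consecutive blocks, so a transfer matrix counts the
code. For $0\le k,l\le q-1$, put
\[
 (T_q)_{kl}=
 \begin{cases}
  q-k+\binom q2+\binom{q-k}{3},&l=0,\\[2pt]
  \max\{1,q-k-l\},&l\ge1.
 \end{cases}
\]

\begin{corollary}[Fixed-alphabet rates]\label{cor:rates}
For every $q\ge2$ we have $C_0^{(q)}\ge\frac13\log_q\rho(T_q)$, where $\rho$ is
the spectral radius. In particular,
\[
 C_0^{(4)}\ge\tfrac13\log_417.7>0.6909,\qquad
 C_0^{(5)}\ge\tfrac13\log_530.84>0.7101.
\]
\end{corollary}

\begin{proof}
Describe a block by the three steps $g_0,g_1,g_2\ge0$ that lead, in its
direction, from the preceding symbol through its three entries. Condition (Z1)
says that $g_0+g_1+g_2\le q-1$. Give the block \emph{state} $g_1$ if $g_2=0$,
and state $0$ otherwise. Condition (Z2) says that, after a block of state $k$,
the next block has $g_0\notin\{1,\ldots,k\}$.

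We count the blocks of state $l$ that may follow state $k$. For $l\ge1$ we need
$(g_1,g_2)=(l,0)$, with $g_0=0$ or $k<g_0\le q-1-l$. This gives
$\max\{1,q-k-l\}$ blocks. For $l=0$, each value $h=q-1-g_0$ allows
$\binom{h+2}{2}-h=\binom{h+1}{2}+1$ pairs $(g_1,g_2)$. Summing over $h=q-1$ and
$0\le h\le q-2-k$ gives $(T_q)_{k0}$. Thus $|\cZ_m|$ is $q$ times the sum of row
$0$ of $T_q^m$. The matrix is positive, so the first claim follows from
Theorem~\ref{thm:circle}.

For the numerical bounds,
\[
 T_4=\begin{pmatrix}14&3&2&1\\10&2&1&1\\8&1&1&1\\7&1&1&1\end{pmatrix},
 \qquad
 T_5=\begin{pmatrix}25&4&3&2&1\\18&3&2&1&1\\14&2&1&1&1\\
 12&1&1&1&1\\11&1&1&1&1\end{pmatrix}.
\]
Coordinatewise, $T_4f\ge17.7f$ for $f=(1000,703,550,493)^{\mathsf T}$, and
$T_5f\ge30.84f$ for $f=(1000,716,546,458,425)^{\mathsf T}$. Hence
$\rho(T_4)\ge17.7$ and $\rho(T_5)\ge30.84$.
\end{proof}

\section{Large-alphabet correction bounds}\label{sec:large}

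We first construct several short permutation codes. We then join them by a
recursion to obtain $\gamma\le1.74$. Finally, we show that $\gamma$ is the limit
of the $q$-ary loss factors.

\subsection{Short permutation codes}

The code $\{132,231\}$ is correcting, because the received position of $3$
reveals the error. So $\delta_3\ge1/3$. At lengths six and seven we also read
the error off a coarse image of the received word.

\begin{lemma}[Lengths six and seven]\label{lem:short}
We have $\delta_6\ge1/15$ and $\delta_7\ge4/105$.
\end{lemma}

\begin{proof}
Replace the symbols $1,2$ by $a$, the symbols $3,4$ by $b$, the symbols $5,6$
by $c$, and $7$ by $*$. The resulting word, up to renaming $a,b,c$, is the
\emph{template} of the permutation. There are $15$ templates of length six and
$105$ of length seven. Templates of the same length have equally many
preimages, and taking templates commutes with every $\sigma_S$.

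Suppose that $W$ is a set of templates such that $(w,S)\mapsto\sigma_Sw$ is
injective on pairs with $w\in W$. Then the permutations with template in $W$
form a correcting code, since the received template determines $S$. It
therefore suffices to find such sets of sizes one and four, respectively.

Number the templates of length six as follows:
\[
\begin{array}{rl@{\quad}rl@{\quad}rl@{\quad}rl@{\quad}rl}
1&aabbcc&2&aabcbc&3&aabccb&4&ababcc&5&abacbc\\
6&abaccb&7&abbacc&8&abcabc&9&abcacb&10&abbcac\\
11&abcbac&12&abccab&13&abbcca&14&abcbca&15&abccba.
\end{array}
\]
The next table gives $\sigma_Sw$ for three templates $w$. A heading such as
$135$ denotes the swap set $\{1,3,5\}$, and dashes mark entries that are not
needed.
\[
\begin{array}{c|*{13}{c}}
 &\emptyset&1&2&3&4&5&13&14&15&24&25&35&135\\ \hline
abacbc&5&10&2&8&4&6&11&7&13&1&3&9&14\\
abcbca&14&9&-&13&15&11&6&12&8&-&-&10&5\\
abaccb&6&13&3&9&-&5&14&-&10&-&2&8&11
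\end{array}
\]
The first row has no repetition, so $W=\{abacbc\}$ works at length six.

At length seven take
\[
 w_1={*}abacbc,\qquad w_3=ab{*}cbca,\qquad w_5=abac{*}cb,\qquad w_7=abacbc{*}.
\]
An output is described by the position of $*$ and the template left after
deleting $*$. The star blocks the site between its two neighbours. If it moves,
the letter it passes takes part in no other swap. Hence the outputs with $*$ in
an odd position $p$ come only from $w_p$, and they are given by one row of the
table, which has no repetition. The outputs with $*$ in an even position are
\[
\begin{array}{c|l|l}
p&\text{from }w_{p-1}&\text{from }w_{p+1}\\ \hline
2&5,2,8,4,6,1,3,9&14,13,15,11,10\\
4&14,9,15,11,12,8&6,13,3,5,10,2\\
6&6,13,3,9,14&5,10,2,8,4,11,7,1.
\end{array}
\]
No row repeats a template, which proves the second bound.
\end{proof}

The second code has $192$ words, compared with $189$ in~\cite{BZ2}. At length
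four we gain by coding two words jointly, in the spirit of Shannon's code for
the pentagon~\cite{Shannon}.

\begin{lemma}[Length four]\label{lem:four}
There is a correcting code of size $4$ in $S_4$. There is also a set of $18$
pairs $(\pi_1,\pi_2)\in S_4\times S_4$ for which the products
$\B(\pi_1)\times\B(\pi_2)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Name the two-element subsets of $\{1,2,3,4\}$ as $0,1,2,0',1',2'$, where $i'$ is
the complement of $i$. Give $\pi\in S_4$ the \emph{tail} $t=\{\pi(1),\pi(2)\}$
and the \emph{head} $h=\{\pi(1),\pi(3)\}$. Any two subsets that are neither
equal nor complementary are the tail and head of exactly one permutation.

The ball $\B(\pi)$ consists of the four permutations with tail $t$ together
with $\sigma_{\{2\}}\pi$, which has tail $h$. So if the balls of $\pi$ and
$\tilde\pi$ meet, then
\begin{equation}\label{eq:clash}
 t=\tilde t,\qquad\text{or}\qquad t=\tilde h,\qquad\text{or}\qquad h=\tilde t.
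\end{equation}
In particular, the four permutations with head $0$ form a correcting code.

Describe a pair of permutations by $(t_1,t_2;h_1,h_2)$. Take the six pairs
\[
\begin{array}{lll}
 (0,1;1',0),&(0,2;2',1'),&(0,0';2',1'),\\
 (0,2';1',0),&(0',1;1',2'),&(0',0';2',2),
\end{array}
\]
and their images under adding $1$ or $2$ modulo $3$ to every name, keeping the
primes. The following array is invariant under the same shifts:
\[
\begin{array}{c|cccccc}
 &0&1&2&0'&1'&2'\\ \hline
0&V&F&F&F&V&F\\
1&F&V&F&F&F&V\\
2&F&F&V&V&F&F\\
0'&H&F&V&F&H&V\\
1'&V&H&F&V&F&H\\
2'&F&V&H&H&V&F
\end{array}
\]
The cells $(t_1,t_2)$ of our $18$ pairs are the $18$ distinct cells marked $F$.
For each pair, $(h_1,t_2)$ is marked $H$, $(t_1,h_2)$ is marked $V$, and
$(h_1,h_2)$ is not marked $F$.

Suppose two different pairs satisfy~\eqref{eq:clash} in both coordinates. After
exchanging the pairs if necessary, either $(t_1,t_2)$ is one of
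\[
 (\tilde t_1,\tilde t_2),\quad(\tilde h_1,\tilde t_2),\quad
 (\tilde t_1,\tilde h_2),\quad(\tilde h_1,\tilde h_2),
\]
or $(h_1,t_2)=(\tilde t_1,\tilde h_2)$. The properties just listed exclude each
possibility.
\end{proof}

The joint code has density $18/24^2=1/32$. We write $\beta=1/\sqrt{32}$ for its
density per word, and note that $\beta>1/6$.

\subsection{Recursive separators}

A distinguished symbol can be located exactly if its possible positions are
three apart. This spacing appears in the separated-insertion lemma
of~\cite{BZ2} and, for permutation arrays, in Kl{\o}ve et al.~\cite{KLTT}.
There the symbol is inserted into a codeword of one shorter code. We use the
further fact that the symbol shields its two sides from each other. The sides
can therefore be coded separately, each with its own separator.

\begin{theorem}[Recursive separators]\label{thm:separators}
If $n\ge9$ and $n\not\equiv2\pmod3$, then $\delta_n\ge1.74^{-n}$. Hence
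$\gamma\le1.74$.
\end{theorem}

\begin{proof}
\emph{Construction.}
We define $\cP_n\subseteq S_n$ for all $n\not\equiv2\pmod3$. Put $\cP_n=S_n$
for $n=0,1,4$. For $n=3,6,7$, let $\cP_n$ be the correcting code of density
$1/3$, $1/15$, or $4/105$ found above. For $n\ge9$, let $\cP_n$ consist of the
words
\[
 u\,n\,v,\qquad |u|\equiv|v|\pmod 3,
\]
in which the patterns of $u$ and $v$ lie in $\cP_{|u|}$ and $\cP_{|v|}$. Both
lengths are $1$ modulo $3$ if $n\equiv0$, and both are $0$ modulo $3$ if
$n\equiv1$. So the recursion is well defined. It cuts each word into separators
and \emph{leaves} of lengths $0,1,3,4,6,7$.

Now thin $\cP_n$ as follows. Group the leaves of length four into pairs from
left to right. Require the two patterns in each pair to lie in the joint code of
Lemma~\ref{lem:four}. If one leaf is left over, require its pattern to lie in
the four-word code. Call the result $\cC_n$.

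\medskip\noindent\emph{Decoding.}
Suppose that $u\,n\,v$ is sent. The symbol $n$ moves by at most one place, and
its original position is known modulo $3$. The receiver therefore finds that
position and undoes the swap involving $n$, if there was one. The result is
$u'\,n\,v'$ with $u'\in\B(u)$ and $v'\in\B(v)$. The same step applies to $u'$
and $v'$, using the largest symbol of each. In the end the receiver knows all
separators and has one word from the ball of each leaf. This word gives the
symbol set of the leaf. The short codes then determine the patterns, jointly for
the paired leaves. Thus $\cC_n$ is correcting.

\medskip\noindent\emph{Counting.}
Let $f(x)$ be the number of leaves of length four in $x\in\cP_n$, and put
\[
 d_n=\frac1{n!}\sum_{x\in\cP_n}\beta^{f(x)}.
\]
Fix everything in a word except the internal orders of its $f$ leaves of length
four. Thinning keeps a fraction $\beta^f$ of these words if $f$ is even, and
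$\beta^{f-1}/6$ if $f$ is odd. Hence
\begin{equation}\label{eq:thin}
 \delta_n\ge\frac{d_n}{6\beta}.
\end{equation}
The initial values are
\[
 (d_0,d_1,d_3,d_4,d_6,d_7)=
 \Bigl(1,\ 1,\ \frac13,\ \beta,\ \frac1{15},\ \frac4{105}\Bigr).
\]
There are $\binom{n-1}{j}$ choices for the symbol set of $u$ when $|u|=j$. So
$nd_n=\sum d_jd_k$ for $n\ge9$, where the sum is over $j+k=n-1$ with
$j\equiv k\pmod3$. The numbers $K_n=1.74^{\,n+1}d_n$ satisfy the same recursion:
\begin{equation}\label{eq:rec}
 nK_n=\sum_{\substack{j+k=n-1\\ j\equiv k\ (\mathrm{mod}\ 3)}}K_jK_k .
\end{equation}

We claim that $K_j\ge3+e_j$, where
\[
 (e_0,e_3,e_6)=(-1.26,\ 0.05,\ 0.21),\qquad
 (e_1,e_4,e_7)=(0.02,\ -0.19,\ 0.20),
\]
and $e_j=0$ for $j\ge9$. For $j\le7$ this is direct evaluation. Let $n\ge9$, and
assume the claim below $n$. If the sum in~\eqref{eq:rec} has $N$ terms, then
\[
 nK_n\ge9N+6\sum e_j+\sum e_je_k .
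\]
If $n\equiv1\pmod3$, then $9N=3n+6$ and $\sum e_j=e_0+e_3+e_6=-1$. No product
$e_je_k$ is negative, because $j=0$ forces $k\ge9$. So $nK_n\ge3n$. If
$n\equiv0\pmod3$, then $9N=3n$ and $6\sum e_j=0.18$. Negative products occur
only for $n=12$, where they total $2e_4e_7=-0.076$. Again $nK_n\ge3n$, and the
claim follows.

By~\eqref{eq:thin}, we conclude that
$\delta_n\ge1.74^{-n-1}/(2\beta)>1.74^{-n}$.
\end{proof}

The recursion accounts for most of the gain. If it is applied at every length,
with no special short codes, the generating functions of the two residue classes
satisfy $A'=B^2$ and $B'=A^2$. This is the system of the Dixonian elliptic
functions, whose links with permutations were studied by Conrad and
Flajolet~\cite{CF}. Its radius of convergence is
$\Gamma(1/3)^2/(3\Gamma(2/3))=1.7666\ldots$. We do not need this observation
below.

\subsection{Convergence of the loss factor}

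We now pass between permutation codes and $q$-ary codes in both directions. The
first direction is the stable type lifting that~\cite{BZ2} uses for detection.
It works equally well for correction.

\begin{lemma}[From permutations to words]\label{lem:down}
For all $q$ and $n$, we have $A_q(n)\ge\delta_nq^n$.
\end{lemma}

\begin{proof}
Fix a composition, that is, the number of occurrences of each symbol. In a word
of this composition, label the $k$th occurrence of $a$ by $(a,k)$. After
identifying the labels with $1,\ldots,n$, this gives an injection $\ell$ into
$S_n$. An effective swap set preserves the order of equal symbols, so
$\ell(\sigma_Sy)=\sigma_S\ell(y)$ when $S$ is effective for $y$. By
Lemma~\ref{lem:reduced}, confusable words have confusable images. Thus the
preimage of a correcting code is correcting.

Rename the symbols of an optimal permutation code uniformly at random. Each
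permutation belongs to the new code with probability $\delta_n$. So some
preimage contains at least a fraction $\delta_n$ of the words of the given
composition. The channel preserves composition, so we may take the union of
these codes over all compositions.
\end{proof}

For the other direction, let $\tau(x)$ be the number of sites with
$x_i=x_{i+1}$. The next proof is a form of the run-wise lifting of~\cite{BZ2},
applied to an arbitrary $q$-ary code.

\begin{lemma}[From words to permutations]\label{lem:up}
Every correcting code $\cC\subseteq\Z_q^n$ satisfies
\[
 \sum_{x\in\cC}4^{-\tau(x)}\le\delta_nq^n .
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of $X\in[0,q)^n$ with the following two properties. First,
the word $\lfloor X\rfloor$ of integer parts lies in $\cC$. Second, along each
maximal constant run of $\lfloor X\rfloor$ of length at least two, the
fractional parts lie alternately in $[0,\frac12)$ and $[\frac12,1)$, starting
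with the former.

We claim that $E$ is correcting. Suppose $X,X'\in E$ are confusable, with
reduced witness $(Y,S,T)$. Since $\cC$ is correcting,
$\lfloor X\rfloor=\lfloor X'\rfloor=x$ for some $x$. Let $i=\min(S\cup T)$, say
$i\in S$. Then $X_{i+1}=Y_i=X'_i$. So $x_i=x_{i+1}$, and positions $i$ and
$i+1$ lie in one run. But then the fractional parts of $X'_i$ and $X_{i+1}$ lie
in opposite halves, a contradiction.

Choose $X$ uniformly from $[0,q)^n$. Its entries are almost surely distinct,
and their order is uniform given their set. Hence $\Pr(X\in E)\le\delta_n$. On
the other hand, a run of length $s\ge2$ meets the second condition with
probability $2^{-s}\ge4^{-(s-1)}$. So
$\Pr(X\in E)\ge q^{-n}\sum_{x\in\cC}4^{-\tau(x)}$.
\end{proof}

The same statistic gives a short explicit form of the golden-ratio bound
in~\eqref{eq:old}. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, so
that there are $F_{n+1}$ swap sets at length $n$.

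\begin{proposition}[Weighted packing]\label{prop:packing}
For all $q\ge2$ and $n\ge1$, we have $A_q(n)\le q(q+1)^{n-1}/F_{n+1}$.
\end{proposition}

\begin{proof}
Let $\cC$ be correcting, and count pairs $(x,S)$ with $x\in\cC$ according to
$y=\sigma_Sx$. The word $y$ determines $x$. By Lemma~\ref{lem:reduced}(a), it
also determines the effective part of $S$. The rest of $S$ is a subset of the
$\tau(y)$ sites at which $y$ has equal symbols. Therefore
\[
 |\cC|\,F_{n+1}\le\sum_{y\in\Z_q^n}2^{\tau(y)}=q(q+1)^{n-1}.\qedhere
\]
\end{proof}

\begin{theorem}[Large-alphabet correction loss]\label{thm:main}
For every $q\ge2$,
\[
 \max\Bigl\{\frac{q}{q+1}\,\varphi,\ \ 4^{-\log_q4}\,\gamma\Bigr\}
 \ \le\ q^{1-C_0^{(q)}}\ \le\ \gamma\ \le\ 1.74 .
\]
Consequently,
\[
 \lim_{q\to\infty}q^{1-C_0^{(q)}}=\gamma
 \qquad\text{and}\qquad \varphi\le\gamma\le1.74 .
\]
\end{theorem}

\begin{proof}
The two upper bounds are Lemma~\ref{lem:down} and
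Theorem~\ref{thm:separators}. The first lower bound follows from
Proposition~\ref{prop:packing}, since $F_{n+1}^{1/n}\to\varphi$.

For the second lower bound, put $\eta=\log_q4$. A word $x$ is determined by the
set of sites with $x_i=x_{i+1}$ and by the symbols of its $n-\tau(x)$ runs. So
at most $2^nq^{(1-\eta)n}=(q/2)^n$ words have $\tau(x)>\eta n$. Applying
Lemma~\ref{lem:up} to the other codewords gives
\[
 A_q(n)\le4^{\eta n}\delta_nq^n+(q/2)^n .
\]
Take $n$th roots and use $\gamma<2$. This yields
$q^{C_0^{(q)}}\le4^\eta q/\gamma$, as required. Finally, $\eta\to0$ as
$q\to\infty$.
\end{proof}

\section{Error detection}\label{sec:detect}

The pairing bound of~\cite{BZ1} allows one codeword for each sequence of
unordered pairs $\{x_1,x_2\},\{x_3,x_4\},\ldots$. To attain it, we must choose an
order within every pair. We let the symbol following the pair make this choice.
For distinct symbols, a rule of this kind underlies the optimal permutation
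arrays of Bereg et al.~\cite{BHMS}, who order each new pair by comparison with a
third symbol. The rule below also accommodates repeated symbols, without losing
any codewords.

Call a triple $(a,b,c)\in\Z_q^3$ \emph{allowed} if $a$ comes no later than $b$
in the list
\[
 c+1,\ c+2,\ \ldots,\ c+q-1,\ c .
\]
Thus a triple of distinct symbols is allowed exactly when it has positive cyclic
orientation. A triple with a repeated symbol is allowed unless it has the form
$(c,b,c)$ with $b\ne c$.

\begin{lemma}[One swap in a triple]\label{lem:triple}
Let $(a,b,c)$ be allowed. If $a\ne b$, then $(b,a,c)$ is not allowed. If
$b\ne c$, then $(a,c,b)$ is not allowed.
\end{lemma}

\begin{proof}
The first statement follows from the definition. For the second, let $b\ne c$.
Then $a\ne c$, because $(c,b,c)$ is not allowed. If $a=b$, the new triple is
$(a,c,a)$, which is not allowed. Otherwise the three symbols are distinct, and
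the swap reverses their cyclic orientation.
\end{proof}

\begin{theorem}[Optimal detecting codes]\label{thm:detect}
For all $q\ge2$ and $n\ge1$,
\[
 D_q(n)=q^{\,n-2\lfloor n/2\rfloor}\binom{q+1}{2}^{\lfloor n/2\rfloor}.
\]
In particular, $R_{\mathrm{det},q}=\frac12\log_q\binom{q+1}{2}$ for every $q$.
\end{theorem}

\begin{proof}
We recall the upper bound of~\cite{BZ1}. Suppose that two words have the same
multiset in each pair of positions $(2j-1,2j)$, and the same last symbol if $n$
is odd. Then they differ by swaps at odd sites, so a detecting code contains at
most one of them. The number of such classes is the stated quantity.

For the lower bound, first let $n=2m+1$. Let $\cC$ consist of the words for
which
\[
 (x_{2j-1},x_{2j},x_{2j+1})\ \text{is allowed for every }1\le j\le m .
\]
Choose the symbols from right to left. There are $q$ choices for $x_n$. Given
$x_{2j+1}$, each of the $\binom{q+1}{2}$ multisets has exactly one allowed
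arrangement in positions $2j-1,2j$. Hence $|\cC|=q\binom{q+1}{2}^m$.

Let $x\in\cC$, and let $S$ be a nonempty effective swap set. If $S$ contains an
odd site, let $2j-1$ be the largest one. Then neither $2j$ nor $2j+1$ lies in
$S$. So triple $j$ has its first two symbols exchanged and its third symbol
unchanged. If $S$ contains only even sites, let $2j$ be the smallest one. Then
neither $2j-2$ nor $2j-1$ lies in $S$. So triple $j$ has its last two symbols
exchanged and its first symbol unchanged. In both cases
Lemma~\ref{lem:triple} gives $\sigma_Sx\notin\cC$. Thus $\cC$ is detecting.

For $n=2m$, take the words of $\cC$ that end in $0$ and delete this last symbol.
The resulting code is detecting and has $\binom{q+1}{2}^m$ words.
\end{proof}

Table~\ref{tab:detect} compares the exact capacities with the earlier
constructions.

\begin{table}[ht]
\centering
\caption{Detecting rates in base $q$, truncated to six decimal places.}
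\label{tab:detect}
\medskip
\begin{tabular}{ccc}
\toprule
$q$&previous lower bound&exact capacity\\
\midrule
2&0.756707 \cite{BZ1}&0.792481\\
3&0.736917 \cite{BZ2}&0.815464\\
4&0.762880 \cite{BZ2}&0.830482\\
5&0.784661 \cite{BZ2}&0.841303\\
\bottomrule
\end{tabular}
\end{table}

\section{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=*]
\item \textbf{The limiting loss factor.}
Determine $\gamma$, and in particular decide whether $\gamma=\varphi$. By
Theorem~\ref{thm:main}, this is a question about permutation codes alone.
Denser leaves in Theorem~\ref{thm:separators} would lower the bound $1.74$.

\item \textbf{Joint coding of short words.}
Determine the Shannon capacity of the confusability graph on $S_4$.
Lemma~\ref{lem:four} shows that it is at least $\sqrt{18}$.

\item \textbf{Binary and ternary correction.}
Condition (Z2) is most costly for very small alphabets. Can its excluded words
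be replaced so that the circular code improves the rates of~\cite{BZ1,BZ2} for
$q=2,3$?

\item \textbf{Detection at larger radius.}
For $r\ge2$, is the detecting capacity equal to the bound
$\frac1{r+1}\log_q\binom{q+r}{r+1}$ obtained by grouping $r+1$ consecutive
coordinates?
\end{enumerate}

\section{Conclusion}

Ordering a short block relative to a neighbouring symbol controls the swaps that
cross its boundary. For pairs, this gives optimal detecting codes at every
length and alphabet size. For triples, it gives correcting codes that improve
the known rates for $q=4$ and $q=5$. For large alphabets, the correction loss
converges to a constant $\gamma$ defined by permutation codes, and recursive
separators place it in the interval $[\varphi,1.74]$.

\begin{thebibliography}{9}

\bibitem{BZ1}
N.~Ben Shimon and A.~L.~Zabokritskiy (Yohananov),
A $q$-ary local criterion for the radius-one limited permutation channel and
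almost-optimal binary block-concatenation codes, arXiv:2606.26905 (2026).

\bibitem{BZ2}
N.~Ben Shimon and A.~L.~Zabokritskiy (Yohananov),
Extinction depth and $q$-ary error-correcting codes for the limited permutation
channel, arXiv:2607.19566 (2026).

\bibitem{BHMS}
S.~Bereg, M.~Haghpanah, B.~Malouf, and I.~H.~Sudborough,
Improved bounds for permutation arrays under Chebyshev distance,
arXiv:2302.12855 (2023).

\bibitem{Chee}
Y.~M.~Chee, H.~M.~Kiah, S.~Ling, T.~T.~Nguyen, V.~K.~Vu, and X.~Zhang,
String concatenation construction for Chebyshev permutation channel codes,
in \emph{Proc. IEEE Int. Symp. Inf. Theory} (2016).

\bibitem{CF}
E.~van Fossen Conrad and P.~Flajolet,
The Fermat cubic, elliptic functions, continued fractions, and a combinatorial
excursion, \emph{S\'em. Lothar. Combin.} 54 (2006), Article B54g.

\bibitem{KLTT}
T.~Kl{\o}ve, T.-T.~Lin, S.-C.~Tsai, and W.-G.~Tzeng,
Permutation arrays under the Chebyshev distance,
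\emph{IEEE Trans. Inf. Theory} 56 (2010), 2611--2617.

\bibitem{KKG}
M.~Kova\v{c}evi\'c, H.~M.~Kiah, and K.~Goyal,
Bounds on codes correcting adjacent transpositions,
arXiv:2509.06692 (2025, revised 2026).

\bibitem{LSY}
M.~Langberg, M.~Schwartz, and E.~Yaakobi,
Coding for the $\ell_\infty$-limited permutation channel,
\emph{IEEE Trans. Inf. Theory} 63 (2017), 7676--7686.

\bibitem{Shannon}
C.~E.~Shannon,
The zero error capacity of a noisy channel,
\emph{IRE Trans. Inf. Theory} 2 (1956), no.~3, 8--19.

\end{thebibliography}

\end{document}
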